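# A short proof of phase space homogenization in the small mass limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Birrell and Wehr proved that, as the mass of a Langevin particle tends to zero, its rescaled velocities at distinct times become conditionally independent Gaussians, jointly with its positions and any other convergent observable. We prove this from two short lemmas, under weaker hypotheses. One application of the product rule shows that a linear combination of the velocities is close to an Itô integral over a shrinking set of times. One exponential martingale then identifies the limit, for all the times at once. The first lemma also gives their convergence rate theorem, with a slightly better rate.

## 1. The theorem

Let $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfy the usual conditions and carry an $\ell$-dimensional $(\mathcal F_t)$-Wiener process $W$. Fix $T>0$. We write $|\cdot|$ for the Euclidean norm of a vector or the Hilbert–Schmidt norm of a matrix, and $\|\cdot\|_p$ for the $L^p(P)$ norm. Constants $C$ do not depend on $m$, and all limits are as $m\to0$.

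For $0<m\le m_0<1/e$, let $(q^m,v^m)$ be a continuous adapted solution in $\mathbb R^n\times\mathbb R^n$ of

$$
dq^m_t=v^m_t\,dt,\qquad m\,dv^m_t=\big(-\Gamma(t,q^m_t)v^m_t+F^m_t\big)\,dt+\sigma(t,q^m_t)\,dW_t .
$$

The rescaled velocity $z^m=\sqrt m\,v^m$ satisfies

$$
dz^m_t=-\frac1m\Gamma(t,q^m_t)z^m_t\,dt+\frac1{\sqrt m}F^m_t\,dt+\frac1{\sqrt m}\sigma(t,q^m_t)\,dW_t. \tag{1}
$$

We make two assumptions.

**(H1)** The matrices $\Gamma$ and $\sigma$ are bounded and continuous on $[0,T]\times\mathbb R^n$. There is $\lambda>0$ such that $y\cdot\Gamma(t,x)y\ge\lambda|y|^2$ for all $t,x,y$. The force $F^m$ is progressively measurable and bounded, uniformly in $m$.

**(H2)** We have $\sup_m\sup_{t\le T}\|z^m_t\|_4<\infty$. There is a continuous adapted process $q$ with $\sup_{t\le T}E[1\wedge|q^m_t-q_t|]\to0$.

The matrix $\Gamma$ need not be symmetric. Differentiating $|e^{-u\Gamma}y|^2$ in $u$ and using (H1) gives

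$$
|e^{-u\Gamma(t,x)}y|\le e^{-\lambda u}|y|\qquad(u\ge0). \tag{2}
$$

This holds for vectors $y$, and hence column by column for matrices. We can therefore define

$$
M(t,x)=\int_0^\infty e^{-u\Gamma(t,x)}\,\sigma\sigma^{\mathsf T}(t,x)\,e^{-u\Gamma(t,x)^{\mathsf T}}\,du .
$$

Let $\mathcal N_M$ denote the centred Gaussian law with covariance $M$.

**Theorem 1.** *Assume (H1) and (H2), and let $0<t_1<\dots<t_N\le T$. For all $k_1,\dots,k_N\in\mathbb R^n$ and every bounded complex random variable $X$,*

$$
E\Big[X\exp\Big(i\sum_{j}k_j\cdot z^m_{t_j}\Big)\Big]\longrightarrow E\Big[X\exp\Big(-\frac12\sum_j k_j\cdot M(t_j,q_{t_j})k_j\Big)\Big]. \tag{3}
$$

*Consequently, if $\mathbb R^d$-valued random variables $J^m$ converge in probability to $J$, then the law of $(J^m,q^m_{t_1},\dots,q^m_{t_N},z^m_{t_1},\dots,z^m_{t_N})$ converges weakly to*

$$
\nu=\mu(dy,dx_1,\dots,dx_N)\prod_{j=1}^N\mathcal N_{M(t_j,x_j)}(dz_j),
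$$

*where $\mu$ is the law of $(J,q_{t_1},\dots,q_{t_N})$.*

Statement (3) is stable convergence in the sense of Rényi [8].

**Theorem 1 contains the main theorem of Birrell and Wehr [1, Theorem 2.1].** In their notation, take $\Gamma=\tilde\gamma$ and $F^m_t=F(t,x^m_t)$.

- Their Assumption 1.2 implies (H1). The magnetic part of $\tilde\gamma$ is antisymmetric and does not affect $y\cdot\Gamma y$.
- Their Assumption 1.1 implies (H2). It states that $\sup_t\|z^m_t\|_p=O(1)$ and $\sup_t\|q^m_t-q_t\|_p=O(\sqrt m)$ for every $p$, where $q$ solves the overdamped equation. Thus convergence of the positions is a hypothesis of their theorem, as it is of ours.
- Their Assumption 1.4 is that $J^m\to J$ in $L^2$.
- They also assume that $\sigma\sigma^{\mathsf T}$ is positive definite. Then so is $M$, and $\mathcal N_M$ has the density $(2\pi)^{-n/2}(\det M)^{-1/2}e^{-z\cdot M^{-1}z/2}$ that appears in their statement.

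## 2. Previous work and what is new

The limit of the position under state-dependent friction is treated by Hottovy, McDaniel, Volpe and Wehr [4] and by Birrell and Wehr [2]. The joint limit with the velocities is due to Birrell and Wehr [1]. For $N=1$ they also prove the rate $O(m^\delta)$ for every $\delta<1/2$ [1, Theorem 3.1].

Two recent papers prove related results. Xie and Zhang [10] obtain the joint law of position and rescaled velocity at one time, with an error bound that is uniform over large times. Their rate reaches $\sqrt m$, and they allow unbounded coefficients. Their proof rests on regularity theory for Poisson and Kolmogorov equations in weighted Hölder spaces. Li, Xie, Yang and Zhang [6] prove a fixed-time local equilibrium estimate as part of a central limit theorem for the position. The main theorems of both papers concern a single time, time-independent coefficients and nondegenerate noise. They do not contain Theorem 1. The only earlier proof I know of the full statement of [1, Theorem 2.1] is the original one.

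The contribution here is a simpler proof, which differs from the original in two ways.

**The coefficients are frozen before the equation is solved.** In [1], equation (1) is solved with its true propagator from time $s$ to time $t$. That propagator depends on the path after time $s$, so it cannot be placed inside an Itô integral in $s$. The solution is therefore rewritten as a double integral and passed through seven successive approximations. We use the propagator of the frozen equation, which is adapted. One identity (Lemma 2) replaces all seven approximations.

**All times are treated at once, without conditioning.** The variable $J$ and the later positions depend on the same noise that produces $z^m_{t_j}$. In [1], the velocities are removed one at a time. This uses a martingale representation theorem for enlarged filtrations, a disintegration over Wiener space, Lipschitz estimates for a path functional, and a comparison of Gaussian densities. We replace all of these by the fact that one bounded exponential martingale converges weakly to $1$ (Lemma 3).

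As a by-product, Theorem 1 needs no Lipschitz continuity, no nondegeneracy of the noise, no special filtration and no rate for $q^m\to q$. Section 4 recovers [1, Theorem 3.1] with the rate $\sqrt{m\log(1/m)}$.

The underlying ideas are classical. Freezing slow variables on short intervals goes back to Khasminskii [5], and it is also the goal of the reductions in [1]. Lemma 3 is an elementary variant of Rootzén's stable limit theorem for Itô integrals [9]. Its proof follows McLeish's method [7], in the stable form given by Hall and Heyde [3, Chapter 3]. No result from any of these references is used below. The only stochastic calculus needed for Theorem 1 is Itô's formula and the Itô isometry.

## 3. Proof of Theorem 1

Set

$$
\varepsilon=\lambda^{-1}m\log(1/m),\qquad g_t(u)=e^{-u\Gamma(t,q_t)}\sigma(t,q_t).
$$

Then $\varepsilon\to0$, $\varepsilon/m\to\infty$ and $e^{-\lambda\varepsilon/m}=m$. The matrix $g_t(u)$ is $\mathcal F_t$-measurable and continuous in $(t,u)$. By (2), $|g_t(u)|\le Ce^{-\lambda u}$.

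**Lemma 2 (freezing).** *Let $\varepsilon\le t\le T$ and $r=t-\varepsilon$. Define*

$$
\zeta^m_t=\frac1{\sqrt m}\int_r^t g_r\Big(\frac{t-s}{m}\Big)\,dW_s,
$$

$$
\Delta\Gamma_s=\Gamma(s,q^m_s)-\Gamma(r,q_r),\qquad \Delta\sigma_s=\sigma(s,q^m_s)-\sigma(r,q_r),
$$

*and $\eta_m=\sup_{r\le s\le t}\big(\|\Delta\Gamma_s\|_4+\|\Delta\sigma_s\|_4\big)$. Then*

$$
\|z^m_t-\zeta^m_t\|_2\le C(\sqrt m+\eta_m),
$$

*with $C$ independent of $t$. For each fixed $t>0$, $\eta_m\to0$.*

*Proof.* For $s\in[r,t]$, let $R_s=e^{-(t-s)\Gamma(r,q_r)/m}$. This matrix is $\mathcal F_r$-measurable, and $dR_s=m^{-1}R_s\Gamma(r,q_r)\,ds$. Apply the product rule to $R_sz^m_s$ on $[r,t]$ and use (1):

$$
z^m_t-\zeta^m_t=R_rz^m_r+\frac1m\int_r^tR_s\big(\sqrt m\,F^m_s-\Delta\Gamma_s\,z^m_s\big)\,ds+\frac1{\sqrt m}\int_r^tR_s\,\Delta\sigma_s\,dW_s .
$$

By (2), $|R_sy|\le e^{-\lambda(t-s)/m}|y|$. We bound the three terms in $L^2$.

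- The first is at most $e^{-\lambda\varepsilon/m}\|z^m_r\|_2\le Cm$.
- The second is at most $C(\sqrt m+\eta_m)$, because $\|\Delta\Gamma_sz^m_s\|_2\le\|\Delta\Gamma_s\|_4\|z^m_s\|_4\le C\eta_m$ and $m^{-1}\int_r^te^{-\lambda(t-s)/m}ds\le1/\lambda$.
- The third is at most $\eta_m/\sqrt{2\lambda}$, by the Itô isometry.

This proves the estimate. Now fix $t$ and choose any times $s_m\in[r,t]$. By (H2) and the continuity of $q$, both $(s_m,q^m_{s_m})$ and $(r,q_r)$ converge in probability to $(t,q_t)$. Since $\Gamma$ and $\sigma$ are bounded and continuous, $\Delta\Gamma_{s_m}$ and $\Delta\sigma_{s_m}$ tend to $0$ in $L^4$. The times $s_m$ were arbitrary, so $\eta_m\to0$. ∎

**Lemma 3 (integrals over shrinking sets).** *Let $H^m$ be progressively measurable $\mathbb R^\ell$-valued processes that vanish outside deterministic Borel sets $D_m\subset[0,T]$ whose Lebesgue measures tend to $0$. Suppose that $V_m=\int_0^T|H^m_s|^2ds$ is bounded by a constant $c$ and converges almost surely to $V$. Then, for every bounded complex random variable $X$,*

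$$
E\Big[X\exp\Big(i\int_0^TH^m_s\cdot dW_s\Big)\Big]\longrightarrow E\big[Xe^{-V/2}\big].
$$

*Proof.* Put $Y=Xe^{-V/2}$ and

$$
\mathcal E^m_t=\exp\Big(i\int_0^tH^m_s\cdot dW_s+\frac12\int_0^t|H^m_s|^2ds\Big).
$$

Then $|\mathcal E^m_t|\le e^{c/2}$. The expectation in the lemma is $E[Xe^{-V_m/2}\mathcal E^m_T]$, which equals $E[Y\mathcal E^m_T]+o(1)$ by bounded convergence. So it suffices to show that $E[Y(\mathcal E^m_T-1)]\to0$.

Let $\mathcal H$ be the Hilbert space of progressively measurable $\mathbb C^\ell$-valued processes that are square integrable on $[0,T]\times\Omega$. By the Itô isometry, $\phi\mapsto E[Y\int_0^T\phi_s\cdot dW_s]$ is a bounded linear functional on $\mathcal H$. By the Riesz theorem there is $f\in\mathcal H$, not depending on $m$, such that

$$
E\Big[Y\int_0^T\phi_s\cdot dW_s\Big]=E\int_0^Tf_s\cdot\phi_s\,ds\qquad\text{for all }\phi\in\mathcal H .
$$

Itô's formula gives $\mathcal E^m_T-1=i\int_0^T\mathcal E^m_sH^m_s\cdot dW_s$. Hence, by the Cauchy–Schwarz inequality,

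$$
\big|E[Y(\mathcal E^m_T-1)]\big|=\Big|E\int_{D_m}\mathcal E^m_s\,f_s\cdot H^m_s\,ds\Big|\le e^{c/2}\sqrt c\,\Big(\int_{D_m}E|f_s|^2\,ds\Big)^{1/2}.
$$

The right side tends to $0$, because $s\mapsto E|f_s|^2$ is integrable and the measure of $D_m$ tends to $0$. ∎

*Proof of Theorem 1.* For small $m$, the intervals $(t_j-\varepsilon,t_j]$ are disjoint and lie in $[0,T]$. Their union $D_m$ has measure $N\varepsilon\to0$. Set $H^m=0$ outside $D_m$, and

$$
H^m_s=\frac1{\sqrt m}\,g_{t_j-\varepsilon}\Big(\frac{t_j-s}{m}\Big)^{\mathsf T}k_j\qquad\text{for }s\in(t_j-\varepsilon,t_j].
$$

This process is adapted and left-continuous, and $\int_0^TH^m_s\cdot dW_s=\sum_jk_j\cdot\zeta^m_{t_j}$. Substituting $u=(t_j-s)/m$ gives

$$
V_m=\sum_j\int_0^{\varepsilon/m}\big|g_{t_j-\varepsilon}(u)^{\mathsf T}k_j\big|^2du\;\longrightarrow\;\sum_j\int_0^\infty\big|g_{t_j}(u)^{\mathsf T}k_j\big|^2du=\sum_jk_j\cdot M(t_j,q_{t_j})k_j .
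$$

The convergence holds pathwise, since the integrands converge pointwise and are dominated by $Ce^{-2\lambda u}$. The same bound shows that $V_m\le C$. Lemma 3 therefore gives (3) with $\zeta^m_{t_j}$ in place of $z^m_{t_j}$. Lemma 2 and the inequality $|e^{ia}-e^{ib}|\le|a-b|$ give (3) itself.

Finally, let $k_0\in\mathbb R^{d+Nn}$ and take

$$
X=e^{ik_0\cdot(J,q_{t_1},\dots,q_{t_N})},\qquad X^m=e^{ik_0\cdot(J^m,q^m_{t_1},\dots,q^m_{t_N})}.
$$

Since $E|X^m-X|\to0$, we may replace $X$ by $X^m$ on the left of (3). The left side is then the joint characteristic function of the variables in the theorem, and the right side is the characteristic function of $\nu$. Lévy's continuity theorem completes the proof. ∎

**Remark.** Suppose that $\sigma\sigma^{\mathsf T}=\theta\,(\Gamma+\Gamma^{\mathsf T})$ for a scalar temperature $\theta(t,x)$. The integrand defining $M$ is then $-\theta\,\frac{d}{du}\big(e^{-u\Gamma}e^{-u\Gamma^{\mathsf T}}\big)$, so $M=\theta I$. This gives the local Gibbs law of [1, Corollary 2.1].

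## 4. The convergence rate

The proof of the main theorem is complete. We now deduce the second theorem of [1] from Lemma 2.

Let $J^m_t$ and $J_t$ be adapted $\mathbb R^d$-valued processes, and write $Q^m_t=(J^m_t,q^m_t)$ and $Q_t=(J_t,q_t)$.

**(H3)** The matrices $\Gamma$ and $\sigma$ are Lipschitz in $(t,x)$. For every $1\le p<\infty$ and all $s,t\in[0,T]$,

$$
\|z^m_t\|_p+\|Q_t\|_p\le C_p,\qquad \|Q^m_t-Q_t\|_p\le C_p\sqrt m,\qquad \|Q_t-Q_s\|_p\le C_p|t-s|^{1/2}.
$$

The bounds involving $m$ are required only for sufficiently small $m$.

These conditions hold under the hypotheses of [1, Theorem 3.1]. All of them are contained in Assumptions 1.1, 1.2 and 3.1 there, except the increment bound for $q$. That bound follows from the Burkholder–Davis–Gundy inequality, since their $q$ is an Itô process with bounded drift and diffusion coefficients.

**Theorem 4.** *Assume (H1)–(H3) and fix $a>0$. Let $h:\mathbb R^{d+2n}\to\mathbb C$ be $C^1$ with $|\nabla h(y)|\le K(1+|y|^a)$. For all sufficiently small $m$ and all $t\in[\varepsilon,T]$,*

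$$
\Big|E\,h(Q^m_t,z^m_t)-E\int h(Q_t,z)\,\mathcal N_{M(t,q_t)}(dz)\Big|\le CK\sqrt{m\log(1/m)} .
$$

*Neither $C$ nor the threshold for $m$ depends on $t$, $h$ or $K$.*

The bound is $K\,O(m^\delta)$ for every $\delta<1/2$, so this contains [1, Theorem 3.1].

*Proof.* Let $r=t-\varepsilon$. By (H3), $\eta_m\le C(\varepsilon+\sqrt m+\sqrt\varepsilon)\le C\sqrt\varepsilon$. Lemma 2 and (H3) then give

$$
\|(Q^m_t,z^m_t)-(Q_r,\zeta^m_t)\|_2\le C\sqrt\varepsilon. \tag{4}
$$

On a product extension of the probability space, take an $\ell$-dimensional Wiener process $B$ independent of $\mathcal F$. Set

$$
G=\int_0^\infty g_t(u)\,dB_u,\qquad G'=\int_0^{\varepsilon/m}g_r(u)\,dB_u .
$$

Given $\mathcal F$, the vector $G$ has law $\mathcal N_{M(t,q_t)}$. So the second expectation in the theorem is $E\,h(Q_t,G)$.

The function $g_r$ is $\mathcal F_r$-measurable, while $B$ and the increments of $W$ after time $r$ are independent of $\mathcal F_r$. Given $\mathcal F_r$, both $\zeta^m_t$ and $G'$ are therefore centred Gaussian with covariance $\int_0^{\varepsilon/m}g_r(u)g_r(u)^{\mathsf T}du$. Hence

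$$
E\,h(Q_r,\zeta^m_t)=E\,h(Q_r,G'). \tag{5}
$$

Next, use the identity $e^{-uA}-e^{-uA'}=\int_0^ue^{-(u-w)A}(A'-A)e^{-wA'}dw$ with $A=\Gamma(t,q_t)$ and $A'=\Gamma(r,q_r)$. Together with (2) and the Lipschitz bounds, it gives

$$
|g_t(u)-g_r(u)|\le C(1+u)e^{-\lambda u}\big(\varepsilon+|q_t-q_r|\big).
$$

Also $\int_{\varepsilon/m}^\infty|g_t(u)|^2du\le Cm^2$. The Itô isometry and (H3) now give

$$
\|(Q_r,G')-(Q_t,G)\|_2\le C\sqrt\varepsilon. \tag{6}
$$

For any random vectors $U$ and $U'$, the gradient bound and the Cauchy–Schwarz inequality give

$$
E|h(U)-h(U')|\le K\,\big\|1+|U|^a+|U'|^a\big\|_2\,\|U-U'\|_2 .
$$

The four vectors in (4) and (6) have uniformly bounded moments of order $2a$. This follows from (H3) and from the fact that $\zeta^m_t$, $G$ and $G'$ are conditionally centred Gaussian with bounded covariance. Apply the last inequality to the pairs in (4) and (6), and join the two estimates by (5). ∎
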